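\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Average degree $2k-1$ forces a $(k+1)$-block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(k+1)$-block of a graph is a maximal set of more than $k$ vertices, no
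two of which can be separated by deleting at most $k$ other vertices.
Carmesin, Diestel, Hamann and Hundertmark showed that the average degree
needed to force a $(k+1)$-block lies between $2k-1$ and $3k$, and asked
for its exact value. Using a rank count in a tensor product of matroids,
similar to an argument of Draisma and Rinc\'on, we prove that the answer
is $2k-1$ for all $k \geq 2$. More precisely, the maximum number of edges
in a graph with $n \geq k$ vertices and no $(k+1)$-block is
$\lfloor ((2k-1)n-k^2)/2 \rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

A set of vertices in a graph can be hard to separate even if it spans few
edges, because the paths that hold it together may run through the rest of
the graph. A {\em $(k+1)$-block} is a maximal set of more than $k$
vertices, no two of which can be separated by deleting at most $k$ other
vertices. Sets of this kind go back to Mader \cite{Mad78}. For $k=1$ they
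are the vertex sets of the usual blocks that contain an edge, and for
every $k$ they can be separated from one another by a canonical
tree-decomposition \cite{CDHS14}. This makes them natural candidates for
the highly connected pieces of a graph. Graphs without a $(k+1)$-block
are the subject of a structure theorem by Wei{\ss}auer \cite{Wei19}.

Mader proved that average degree $4k$ forces a $(k+1)$-connected subgraph
\cite{Mad72}, and the vertices of such a subgraph lie in a $(k+1)$-block.
Carmesin, Diestel, Hamann and Hundertmark asked how much of this density
is needed if only the block is required \cite[Section 6]{CDHH14}.

\begin{question} \label{que:Degree}
What is the smallest real number $d$ such that every graph of average
degree at least $d$ has a $(k+1)$-block?
\end{question}

They showed that $d \leq 3k$, and they constructed graphs with no
$(k+1)$-block whose average degree tends to $2k-1$. We know of no later
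improvement of either bound. Results on subgraphs cannot close the gap:
Bernshteyn and Kostochka lowered Mader's $4k$ to $19k/6$ \cite{BK16}, but
there are graphs with no $(k+1)$-connected subgraph whose average degree
tends to $3k-1$ \cite{Mad79}. The following theorem answers
Question~\ref{que:Degree} for every $k \geq 2$. (For $k=1$, a single edge
already gives a $2$-block.)

\begin{maintheorem}
Let $k \geq 1$, let $G$ be a graph with $n \geq k$ vertices and $e$ edges,
and let $X_1,\ldots,X_b$ be its $(k+1)$-blocks. Then
\[ 2e \leq (2k-1)n-k^2+\sum_{a=1}^b (|X_a|-k)^2. \]

In particular, every graph of average degree at least $2k-1$ has a
$(k+1)$-block. For $n \geq k \geq 2$, the maximum number of edges in a
graph with $n$ vertices and no $(k+1)$-block is
$\lfloor ((2k-1)n-k^2)/2 \rfloor$, so the constant $2k-1$ is optimal.
\end{maintheorem}

The theorem also gives the exact number of edges needed to force a block
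of any prescribed size; see Corollary~\ref{cor:Large}.

The final count in the proof has an analogue in tropical geometry. Draisma and Rinc\'on
\cite{DR21} study the degree-two part of a hypothetical tropical ideal
attached to a direct sum of matroids of ranks $r$ and $s$. They determine
its rank, and subtract upper bounds for the parts that involve only one
summand. The remaining, mixed part must then have rank at least
\[ \textstyle \binom{r+s+1}{2}-\binom{r+1}{2}-\binom{s+1}{2}=rs, \]
and for suitable matroids this contradicts a theorem of Las Vergnas
\cite{LV81}. We make a similar count in a tensor product of two uniform
matroids of rank $n-k$, whose elements are the ordered pairs of vertices
of $G$. The blocks take the place of the summands, and the pairs that can
be separated by $k$ vertices form the mixed part. We show that the mixed
part has rank at least
\[ (n-k)^2-\sum_a (|X_a|-k)^2. \]
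So it has at least this many elements, and none of them is an edge.

The main difficulty is that a graph has many separations, and these may
cross. We overcome it in Section~\ref{sec:Mixed}, by showing that the
mixed parts for two generic direct sum decompositions intersect trivially.

The use of multilinear algebra to extract connectivity from an edge count
goes back to Kalai \cite{Kal85}. The matroid that we use is dual to a
bipartite rigidity matroid of Kalai, Nevo and Novik \cite{KNN16}, by
\cite[Theorem 1.1]{BDG+24}. Our proofs need only linear algebra, and do
not depend on these results.

\section{Definitions and basic results on blocks} \label{sec:Basics}

All graphs are finite, simple and nonempty. Fix an integer $k \geq 1$ and
a graph $G$ with vertex set $V$.

\begin{definition}
A {\bf separation} of $G$ is a partition $V=A \sqcup S \sqcup B$ with
$|S| \leq k$ and with no edge between $A$ and $B$. An ordered pair $(i,j)$
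of vertices is {\bf separable} if some separation has $i \in A$ and
$j \in B$. A set $X \subseteq V$ is {\bf inseparable} if no pair in
$X \times X$ is separable. A {\bf $(k+1)$-block} is a maximal inseparable
set with more than $k$ elements.
\end{definition}

Separability is a symmetric relation, and the two vertices in a separable
pair are distinct and non-adjacent. When we work with a subset of $V$,
separability still refers to the whole graph $G$.

We call $|X|-k$ the {\bf excess} of a block $X$. For a real number $z$,
write $z_+:=\max\{z,0\}$.

\begin{lemma} \label{lm:Excess}
The excesses of the $(k+1)$-blocks of $G$ sum to at most $(|V|-k)_+$.
\end{lemma}

\begin{proof}
For $U \subseteq V$, let $h(U)$ be the sum of $(|X|-k)_+$ over the maximal
inseparable subsets $X$ of $U$. We show by induction on $|U|$ that
$h(U) \leq (|U|-k)_+$. This is clear if $U$ is inseparable. Otherwise,
intersecting a suitable separation with $U$ gives a partition
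$U=A \sqcup S \sqcup B$ with $A$ and $B$ nonempty. Every inseparable
subset of $U$ lies in $A \cup S$ or in $B \cup S$. Hence
\[ h(U) \leq h(A \cup S)+h(B \cup S)
\leq (|A|+|S|-k)_+ + (|B|+|S|-k)_+ \leq (|U|-k)_+, \]
where the last step uses $|S| \leq k$.
\end{proof}

The next two examples will show that our bounds are attained. The
{\bf join} of two graphs is obtained from their disjoint union by adding
all edges between them.

\begin{example} \label{ex:Ladder}
A ladder is the Cartesian product of a path with $K_2$. For $s \geq 2$,
let $L_s$ be the ladder on $s$ vertices if $s$ is even, and the ladder on
$s+1$ vertices with a corner deleted if $s$ is odd. This graph is
triangle-free and has $\lfloor (3s-4)/2 \rfloor$ edges. Any two
non-adjacent vertices of $L_s$ can be separated by at most two others. If
they lie on consecutive rungs, delete the other vertices of these two
rungs; otherwise, delete a rung between them.

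For $n \geq k \geq 2$, let $G$ be the join of $L_{n-k+2}$ with a clique on
$k-2$ vertices (for $k=2$, nothing is added). Any two non-adjacent
vertices of $G$ are separable, and every clique has at most $k$ vertices.
So $G$ has no $(k+1)$-block. Its number of edges is
\[ \binom{k-2}{2}+(k-2)(n-k+2)
+\Big\lfloor \frac{3(n-k+2)-4}{2} \Big\rfloor
=\Big\lfloor \frac{(2k-1)n-k^2}{2} \Big\rfloor. \]
As $n$ grows, this recovers the lower bound $2k-1$ of \cite{CDHH14}.
\end{example}

\begin{example} \label{ex:Book}
Let $t_1,\ldots,t_b$ be positive integers with sum $n-k$, and let $G$ be
the join of $K_k$ with the disjoint union of $K_{t_1},\ldots,K_{t_b}$.
Then $G$ has $b$ blocks, with excesses $t_1,\ldots,t_b$. Counting ordered
pairs of equal or adjacent vertices, we find that its number $e$ of edges
satisfies $2e+n=k^2+2k(n-k)+\sum_a t_a^2$, that is,
\[ 2e=(2k-1)n-k^2+\sum_a t_a^2. \]
\end{example}

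\section{Mixed parts of tensor products} \label{sec:Mixed}

If two vector spaces are each written as a direct sum of two subspaces,
then their tensor product is a direct sum of four subspaces. We are
interested in the two summands whose indices differ.

\begin{definition}
Let $W,W'$ be complex vector spaces of the same finite dimension $m$. A
{\bf splitting} $P$ of type $(p_1,p_2)$ consists of subspaces
$P_1,P_2 \subseteq W$ and $P_1',P_2' \subseteq W'$ such that
\[ P_1 \cap P_2=0, \qquad P_1' \cap P_2'=0, \qquad
\dim P_a=\dim P_a'=p_a \quad (a=1,2). \]
We allow $p_1+p_2<m$. The {\bf mixed part} of $P$ is
\[ \mix(P):=(P_1 \otimes P_2') \oplus (P_2 \otimes P_1')
\subseteq W \otimes W'. \]
\end{definition}

\begin{lemma} \label{lm:Intersection}
For any splitting $Q$ we have
\[ \mix(Q)=(Q_1 \otimes W'+W \otimes Q_1') \cap
(Q_2 \otimes W'+W \otimes Q_2'). \]
\end{lemma}

\begin{proof}
Write $W=Q_0 \oplus Q_1 \oplus Q_2$ and
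$W'=Q_0' \oplus Q_1' \oplus Q_2'$. Then $W \otimes W'$ is the direct sum
of the nine spaces $Q_a \otimes Q_b'$. The first space on the right-hand
side is the sum of those with $1 \in \{a,b\}$, and the second is the sum
of those with $2 \in \{a,b\}$.
\end{proof}

\begin{lemma} \label{lm:Transversal}
Let $p_1,p_2,q_1,q_2$ be nonnegative integers with $p_1+p_2 \leq m$ and
$q_1+q_2 \leq m$. Then there are splittings $P$ and $Q$ of types
$(p_1,p_2)$ and $(q_1,q_2)$ such that $\mix(P) \cap \mix(Q)=0$.
\end{lemma}

\begin{proof}
Passing to subspaces only shrinks the mixed parts, so we may assume that
$p_1+p_2=q_1+q_2=m$. By symmetry, we may also assume that $p_1$ is the
smallest of the four numbers.

Write $W$ as a direct sum of $p_1$ planes and a space $W_0$ of dimension
$(q_1-p_1)+(q_2-p_1)$. We define two involutions $\sigma,\tau$ of $W$. On
each plane, set
\begin{equation} \label{eq:Plane}
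\sigma=\begin{pmatrix} 0&1\\1&0 \end{pmatrix}, \qquad
\tau=\begin{pmatrix} 0&c\\c^{-1}&0 \end{pmatrix}, \qquad
\text{so that} \quad \sigma\tau=\diag(c^{-1},c),
\end{equation}
with $c=2$. On $W_0$, let $\sigma$ be the identity, and let $\tau$ have
the eigenvalues $-1$ and $1$ with multiplicities $q_1-p_1$ and $q_2-p_1$.
Let $P_1,P_2$ be the eigenspaces of $\sigma$ for $-1$ and $1$, and let
$Q_1,Q_2$ be those of $\tau$. These have the required dimensions. Make the
same construction on $W'$, but with $c=3$.

Now $\mix(P)$ and $\mix(Q)$ are the $(-1)$-eigenspaces of
$\sigma \otimes \sigma'$ and $\tau \otimes \tau'$. A tensor $z$ in their
intersection is therefore fixed by $\sigma\tau \otimes \sigma'\tau'$. Both
factors of this map are diagonalisable. The eigenvalues of the first are
$2^{\pm 1}$ on the planes and $\pm 1$ on $W_0$, and those of the second
are $3^{\pm 1}$ on the planes and $\pm 1$ on $W_0'$. It follows that
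$z \in W_0 \otimes W_0'$. On this space $\sigma \otimes \sigma'$ is the
identity, so $z=-z$, and hence $z=0$.
\end{proof}

The planes in this proof are the two-dimensional representations of the
infinite dihedral group. It is essential that a splitting has the same
dimensions in $W$ as in $W'$. Otherwise, $P_1 \cap Q_1$ and
$P_2' \cap Q_2'$ could both be nonzero for dimension reasons.

We will use the lemma in the following form. Choose vectors
$x_i,y_i \in \CC^k$ for $i \in V$, such that all their coordinates
together are algebraically independent over $\QQ$. For $S \subseteq V$,
write $\langle x_S \rangle$ for the span of $\{x_i : i \in S\}$, and
similarly for $y$. These spans have dimension $|S|$ whenever
$|S| \leq k$.

\begin{proposition} \label{pro:Crossing}
Let $S_0,S_1,S_2,T_1,T_2$ be disjoint subsets of $V$ with
\[ |S_0|+|S_1|+|S_2| \leq k \quad \text{and} \quad
|S_0|+|T_1|+|T_2| \leq k. \]
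Denote by $\bar x_i$ and $\bar y_i$ the images of $x_i$ and $y_i$ in
$W:=\CC^k/\langle x_{S_0} \rangle$ and
$W':=\CC^k/\langle y_{S_0} \rangle$. Then the tensors
$\bar x_i \otimes \bar y_j$ with $(i,j)$ in
\[ I:=(S_1 \times S_2) \cup (S_2 \times S_1) \cup
(T_1 \times T_2) \cup (T_2 \times T_1) \]
are linearly independent.
\end{proposition}

\begin{proof}
Put $m:=k-|S_0|$, and let $e_1,\ldots,e_k$ be the standard basis of
$\CC^k$. The kernel of $\CC^k \otimes \CC^k \to W \otimes W'$ has
dimension $k^2-m^2$, and is spanned by the tensors $x_s \otimes e_a$ and
$e_a \otimes y_s$ with $s \in S_0$. We must show that these tensors,
together with the $x_i \otimes y_j$ for $(i,j) \in I$, span a space of
dimension at least $k^2-m^2+|I|$.

This says that some minor of that size is nonzero. The minors are integer
polynomials in the coordinates of the vectors, so it suffices to find one
choice of vectors for which the dimension is reached. Choose the $x_s$
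with $s \in S_0$ linearly independent, and likewise the $y_s$. Take
splittings $P,Q$ of the quotients as in Lemma~\ref{lm:Transversal}, of
types $(|S_1|,|S_2|)$ and $(|T_1|,|T_2|)$. Let the $x_i$ indexed by
$S_1,S_2,T_1,T_2$ lift bases of $P_1,P_2,Q_1,Q_2$, and let the $y_i$ lift
bases of $P_1',P_2',Q_1',Q_2'$. Then the $\bar x_i \otimes \bar y_j$ with
$(i,j) \in I$ form a basis of $\mix(P) \oplus \mix(Q)$.
\end{proof}

\section{Graphs without blocks have few edges}

We can now answer Question~\ref{que:Degree}.

\begin{theorem} \label{thm:main}
Let $k \geq 1$, let $G$ be a graph with $n \geq k$ vertices and $e$ edges,
and let $X_1,\ldots,X_b$ be its $(k+1)$-blocks. Then
\begin{equation} \label{eq:Main}
2e \leq (2k-1)n-k^2+\sum_{a=1}^b (|X_a|-k)^2.
\end{equation}

In particular, every graph of average degree at least $2k-1$ has a
$(k+1)$-block. For $n \geq k \geq 2$, the maximum number of edges in a
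graph with $n$ vertices and no $(k+1)$-block is
$\lfloor ((2k-1)n-k^2)/2 \rfloor$, so the constant $2k-1$ is optimal.
\end{theorem}

We keep the vectors $x_i,y_i$ from Section~\ref{sec:Mixed}. For
$U \subseteq V$, consider the space of linear dependencies
\[ D_U:=\Big\{\lambda \in \CC^V : \lambda_i=0 \text{ for } i \notin U,
\ \sum_i \lambda_i x_i=0\Big\}, \]
and define $D_U'$ in the same way from the $y_i$. Both spaces have
dimension $(|U|-k)_+$. We identify $D_U \otimes D_U'$ with the space of
$V \times V$ matrices $\Omega$ that vanish outside $U \times U$ and
satisfy
\begin{equation} \label{eq:Equilibrium}
\sum_i \Omega_{ij}x_i=0 \ \text{ for all } j, \qquad
\sum_j \Omega_{ij}y_j=0 \ \text{ for all } i.
\end{equation}
The coordinate functions on $D_V$, and those on $D_V'$, represent the
uniform matroid of rank $n-k$ on $V$. The matrix entries, viewed as
functions on $D_V \otimes D_V'$, represent the tensor product mentioned in
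the introduction.

The first step treats a single separation. It is a version of the usual
gluing argument in rigidity theory; compare \cite{KNN16}.

\begin{lemma} \label{lm:Split}
Let $U=A \sqcup S \sqcup B$ with $|S| \leq k$, and suppose that
$\Omega \in D_U \otimes D_U'$ vanishes on $A \times B$ and on
$B \times A$. Then $\Omega=\Omega^A+\Omega^B$ for some
\[ \Omega^A \in D_{A \cup S} \otimes D'_{A \cup S}
\quad \text{and} \quad
\Omega^B \in D_{B \cup S} \otimes D'_{B \cup S}. \]
\end{lemma}

\begin{proof}
For $j \in V$, put $f_j:=\sum_{i \in A} \Omega_{ij}x_i$. We claim that
$f_j \in \langle x_S \rangle$. For $j \notin A \cup S$ we have $f_j=0$.
For $j \in A$, the claim follows from \eqref{eq:Equilibrium}, because
column $j$ of $\Omega$ is supported on $A \cup S$. Finally,
\eqref{eq:Equilibrium} gives $\sum_j f_j \otimes y_j=0$. If we reduce the
first factor modulo $\langle x_S \rangle$, then only the terms with
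$j \in S$ remain. The corresponding $y_j$ are linearly independent, so the
claim holds for $j \in S$ as well.

Define $\Omega^A$ as follows. Its rows indexed by $A$ are those of
$\Omega$, and its rows outside $A \cup S$ are zero. Its rows indexed by
$S$ are determined by $\sum_{i \in S} \Omega^A_{ij}x_i=-f_j$ for all $j$;
these equations have a unique solution, by the claim and the independence
of the $x_i$ with $i \in S$. By uniqueness, the columns of $\Omega^A$
outside $A \cup S$ are zero, and its columns indexed by $A$ are those of
$\Omega$.

By construction, $\Omega^A$ satisfies the first set of equations in
\eqref{eq:Equilibrium}. The vectors $g_i:=\sum_j \Omega^A_{ij}y_j$
therefore satisfy $\sum_i x_i \otimes g_i=0$. They vanish for
$i \notin S$, and hence also for $i \in S$. Thus
$\Omega^A \in D_{A \cup S} \otimes D'_{A \cup S}$. The difference
$\Omega^B:=\Omega-\Omega^A$ satisfies \eqref{eq:Equilibrium} and vanishes
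in all rows and columns indexed by $A$, so it lies in
$D_{B \cup S} \otimes D'_{B \cup S}$.
\end{proof}

For $U \subseteq V$, set
\[ Z_U:=\{\Omega \in D_U \otimes D_U' :
\Omega_{ij}=0 \text{ for every separable pair } (i,j)\}. \]
When we split an element of $Z_U$, the two summands could a priori have
nonzero entries at a separable pair inside $S$, which cancel in the sum.
The heart of the proof is that this does not happen.

\begin{proposition} \label{pro:Key}
Let $U=A \sqcup S \sqcup B$ be the intersection of a separation of $G$
with $U$. Let $\Omega \in Z_U$, and write $\Omega=\Omega^A+\Omega^B$ as in
Lemma~\ref{lm:Split}. Then $\Omega^A \in Z_{A \cup S}$ and
$\Omega^B \in Z_{B \cup S}$.
\end{proposition}

\begin{proof}
The supports of $\Omega^A$ and $\Omega^B$ can meet only in $S \times S$.
So both matrices vanish at all separable pairs outside $S \times S$, and
they have opposite entries at the separable pairs inside $S \times S$.

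Fix a separable pair $(u,v) \in S \times S$. Choose a separation
$V=C \sqcup T \sqcup F$ with $u \in C$ and $v \in F$, and put
\begin{gather*}
S_0:=S \cap T, \qquad S_1:=S \cap C, \qquad S_2:=S \cap F,\\
T_1:=T \cap A, \qquad T_2:=T \cap B.
\end{gather*}
Since $|S| \leq k$ and $|T| \leq k$, Proposition~\ref{pro:Crossing}
applies to these sets, and we use its notation. Let $Q$ be the splitting
in which $Q_a$ and $Q_a'$ are spanned by the $\bar x_i$ and the
$\bar y_i$, respectively, with $i \in T_a$. For a matrix $M$ and sets
$Y,Y' \subseteq V$, write
\[ M[Y,Y']:=\sum_{i \in Y} \sum_{j \in Y'}
M_{ij}\, \bar x_i \otimes \bar y_j \in W \otimes W'. \]
Consider the tensor
\[ z:=\Omega^A[S_1,S_2]-\Omega^A[S_2,S_1]. \]
All pairs in $C \times F$ and $F \times C$ are separable. The first
paragraph therefore gives
\begin{equation} \label{eq:TwoSides}
z=\Omega^A[C,F]-\Omega^A[F,C]=\Omega^B[F,C]-\Omega^B[C,F].
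\end{equation}

Any matrix $M$ satisfying \eqref{eq:Equilibrium} has $M[C,V]=M[V,C]=0$.
In the difference of these two expressions the term $M[C,C]$ cancels, and
we obtain
\[ M[C,F]-M[F,C]=M[T,C]-M[C,T]. \]
Take $M=\Omega^A$. On the right-hand side, the indices in $T$ outside
$A \cup S$ contribute nothing. Nor do those in $S_0$, because
$\bar x_s=0$ and $\bar y_s=0$ for $s \in S_0$. Hence, by
\eqref{eq:TwoSides},
\[ z \in Q_1 \otimes W'+W \otimes Q_1'. \]
Taking $M=\Omega^B$ shows in the same way that
\[ z \in Q_2 \otimes W'+W \otimes Q_2'. \]
By Lemma~\ref{lm:Intersection}, $z$ lies in $\mix(Q)$. So it is a linear
combination of the $\bar x_i \otimes \bar y_j$ with $(i,j)$ in
$T_1 \times T_2$ or $T_2 \times T_1$. Comparing this with the definition
of $z$, we conclude from Proposition~\ref{pro:Crossing} that $\Omega^A$
vanishes on $S_1 \times S_2$. In particular $\Omega^A_{uv}=0$, and then
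also $\Omega^B_{uv}=0$.
\end{proof}

\begin{corollary} \label{cor:Decomposition}
We have $Z_V=\sum_X D_X \otimes D_X'$, where $X$ runs through the
$(k+1)$-blocks of $G$.
\end{corollary}

\begin{proof}
The inclusion $\supseteq$ holds because blocks contain no separable pairs.
For the other inclusion, we show by induction on $|U|$ that $Z_U$ lies in
the right-hand side for every $U \subseteq V$. If $U$ is inseparable, then
either $|U| \leq k$ and $Z_U=0$, or $U$ lies in a block $X$ and
$Z_U \subseteq D_X \otimes D_X'$. Otherwise, some separation induces a
partition $U=A \sqcup S \sqcup B$ with $A$ and $B$ nonempty. By
Lemma~\ref{lm:Split} and Proposition~\ref{pro:Key} we then have
$Z_U \subseteq Z_{A \cup S}+Z_{B \cup S}$, and both sets on the right are
smaller than $U$.
\end{proof}

It remains to count dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be the number of separable ordered pairs. The space
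$D_V \otimes D_V'$ has dimension $(n-k)^2$, and its subspace $Z_V$ is cut
out by $N$ linear equations. By Corollary~\ref{cor:Decomposition},
\[ (n-k)^2-N \leq \dim Z_V \leq \sum_{a=1}^b (|X_a|-k)^2. \]
Pairs of equal or adjacent vertices are not separable, so
$N \leq n^2-n-2e$. Combining the two inequalities gives \eqref{eq:Main}.

A graph of average degree at least $2k-1$ has $n \geq 2k$ vertices and
satisfies $2e \geq (2k-1)n$. By \eqref{eq:Main}, it has $b \geq 1$.
Finally, for $b=0$ inequality \eqref{eq:Main} says that
$e \leq \lfloor ((2k-1)n-k^2)/2 \rfloor$, and Example~\ref{ex:Ladder}
attains this value for all $n \geq k \geq 2$.
\end{proof}

\begin{corollary} \label{cor:Large}
Let $k,t \geq 1$ and $n \geq k$, and write $n-k=qt+r$ with $0 \leq r<t$.
The maximum number of edges in a graph with $n$ vertices, all of whose
$(k+1)$-blocks have at most $k+t$ vertices, is
\[ \tfrac12 \big( (2k-1)n-k^2+qt^2+r^2 \big). \]
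Hence average degree $2k+t-1$ forces a $(k+1)$-block with more than $k+t$
vertices, and no smaller constant does.
\end{corollary}

\begin{proof}
The excesses of the blocks are at most $t$, and by Lemma~\ref{lm:Excess}
their sum is at most $qt+r$. By convexity, the sum of their squares is at
most $qt^2+r^2$. Now apply \eqref{eq:Main}. Equality holds in
Example~\ref{ex:Book}, with $q$ excesses equal to $t$ and, if $r>0$, one
equal to $r$. Since $qt^2+r^2 \leq t(n-k)$, the maximal average degree is
less than $2k+t-1$, and it tends to this value as $n$ grows.
\end{proof}

\section{Concluding remarks}

Mader conjectured that, in large graphs, average degree $3k-1$ forces a
$(k+1)$-connected subgraph \cite{Mad79}. Our results do not settle this
conjecture, as they concern connectivity in the whole graph. But
Corollary~\ref{cor:Large} with $t=k$ shows that $3k-1$ is exactly the
average degree that forces a $(k+1)$-block with more than $2k$ vertices.
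For $(k+1)$-connected subgraphs with more than $2k$ vertices, Carmesin
\cite{Car20} showed that the sharp coefficient of $k$ is $10/3$.

Minimum degree conditions are also studied in \cite{CDHH14}.
Theorem~\ref{thm:main} shows that minimum degree $2k-1$ forces a
$(k+1)$-block. We do not know the exact threshold; the graphs in
Example~\ref{ex:Ladder} have vertices of degree at most $k$.

Finally, the argument also works for symmetric squares, which are the
objects that arise in \cite{DR21}, at the cost of one dimension. Suppose
that $y_i=x_i$ for all $i$, and admit only separations with
$|S| \leq k-1$. The independence of the $y_i$ from the $x_i$ was used only
to deduce Proposition~\ref{pro:Crossing} from Lemma~\ref{lm:Transversal}.
So we need that lemma with $W'=W$, $P_a'=P_a$ and $Q_a'=Q_a$, under the
stronger hypothesis $p_1+p_2 \leq m-1$.

To prove this version, assume that $p_1+p_2=m-1$ and $q_1+q_2=m$. Carry
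out the construction for the types $(p_1+1,p_2)$ and $(q_1,q_2)$, now with
a different integer $c \geq 2$ in \eqref{eq:Plane} for each plane. The
same comparison of eigenvalues shows that $\mix(P) \cap \mix(Q)$ is
spanned by the tensors $u_a \otimes v_a-v_a \otimes u_a$, where
$u_a \in P_1$ and $v_a \in P_2$ span the $a$-th plane. Replacing $P_1$ by
a hyperplane in it that contains none of the $u_a$ makes the intersection
zero.

Thus Corollary~\ref{cor:Decomposition} holds in this setting too. Put
$d:=k-1$, and view the $x_i$ as homogeneous coordinates of generic points
in $\RR^d$. After rescaling rows and columns, the equilibrium stress
matrices of the resulting bar-and-joint framework are symmetric elements
of $Z_V$. Since $D_X=0$ for $|X| \leq d+1$, we find that a graph which is
dependent in the generic $d$-dimensional rigidity matroid has a
$(d+1)$-block with at least $d+2$ vertices.

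\end{document}
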